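\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[textwidth=16.5cm,textheight=22.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
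\begin{document}

\title{Quenched homogenization and Bismut formula for SDEs driven by fractional Brownian motion in a fast environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study SDEs with multiplicative fractional noise whose coefficients are modulated by a fast random environment, conditionally on that environment. Let $H\in(1/4,1)$, $H\ne1/2$. For an arbitrary stationary ergodic environment, we prove convergence to a diffusion for almost every environment path, provided that $|w|^{1-2H}$ is integrable against the spectral measure of the noise coefficient. This condition is necessary already for additive noise, and no Markov or mixing property is used. For coefficients that are smooth in space, this answers the question of Hairer and Li whether fractional homogenization holds in the quenched sense. The proof rests on a Burkholder--Davis--Gundy inequality for the rough path lift of a fractional Wiener integral, and on a necessary and sufficient criterion for the convergence of such lifts. For conditional McKean--Vlasov SDEs with Markovian switching and $H>1/2$, we then obtain a Bismut formula with state-dependent noise, the optimal growth of the gradient estimate in the transition rates, and the convergence of Lions derivatives for all bounded measurable terminal functions as the rates tend to infinity.
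\end{abstract}

\section{Introduction}

In a mean-field system with a common random environment, the coefficients depend on the law of the state given that environment. A basic problem is to understand how this conditional law, and its sensitivity to the initial distribution, depend on the speed of the environment. Chen and Zhang \cite{CZ} considered this problem for conditional McKean--Vlasov SDEs with Markovian switching and state-independent fractional noise with $H>1/2$. They proved a Bismut formula for the Lions derivative and expanded that derivative around a fixed transition-rate matrix. They also found a two-state model whose law depends on the switching rate for $H>1/2$ but not for $H=1/2$. Their estimates are local in the rates. Here we determine what happens when the rates become large, and we allow multiplicative noise and general environments.

The relevant scaling was found by Hairer and Li. After establishing an averaging principle in \cite{HL20}, they showed in \cite{HL22} that the solution of
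\begin{equation}\label{eq:HL}
\dd X_t^\varepsilon=F_0(X_t^\varepsilon,Y_{t/\varepsilon})\dd t+\varepsilon^{\frac12-H}F(X_t^\varepsilon,Y_{t/\varepsilon})\dd B_t
\end{equation}
converges to a diffusion. In their theorem $H>1/3$, the environment $Y$ is a stationary Markov process with a spectral gap, and $F$ is centered if $H>1/2$. Li et al.\ \cite{LPSY} obtained the fluctuations around the averaging limit under similar assumptions. These results are annealed: the law is taken with respect to both $B$ and $Y$. At the end of the introduction of \cite{HL22}, it is stated as an open question whether the convergence also holds for almost every realization of $Y$. This quenched statement is the natural one for a conditional McKean--Vlasov equation. An earlier result in this direction, for a periodically modulated Gaussian coefficient with long-range correlations, is due to Marty \cite{Mar}.

Weak convergence does not control derivatives of expectations of discontinuous observables. For that purpose one uses Bismut formulas. These were developed for Lions derivatives by Ren and Wang \cite{RW} and extended to additive fractional noise by Fan et al.\ \cite{FHSY}. Gradient bounds for multiplicative fractional noise, without switching or distribution dependence, were given by Baudoin and Ouyang \cite{BO}. In \eqref{eq:HL} with $H>1/2$, both the amplitude of the noise and the number of switches diverge, so the pathwise Young estimates behind such formulas do not stay bounded.

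Our approach is to freeze the environment and to measure the noise coefficient only in the norm $\|\cdot\|_\cH$ of the fractional Wiener integral. Theorem~\ref{thm:bdg} shows that this norm controls the whole rough path above $\int\varphi\,\dd B$, for every $H>1/4$. Theorem~\ref{thm:criterion} characterizes the sequences of integrands whose lifts converge in law. Our main result, Theorem~\ref{thm:quenched}, follows from these two statements and Birkhoff's theorem. It gives the quenched diffusion limit in every stationary ergodic environment, under a spectral condition that cannot be weakened. For $H>1/2$, the same estimates give a Bismut formula that is uniform in $\varepsilon$ (Theorem~\ref{thm:bismut}), and hence the convergence of Lions derivatives for bounded measurable functions (Theorem~\ref{thm:lions}). We require more spatial smoothness than the four derivatives assumed in \cite{HL22}, and the environment is independent of $B$ throughout.

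Several tools are borrowed. Rough paths with values in a space of vector fields are used as in \cite{KM,HL22}. Lemma~\ref{lem:mult} is a Hilbert-valued form of classical multiplier estimates that go back to Hirschman \cite{Hir} and Strichartz \cite{Str}, and the decomposition into step functions follows \cite{CRS}. The quantity $\tau$ in Theorem~\ref{thm:criterion} is a one-dimensional instance of the defect measures of Tartar \cite{Tar} and G\'erard \cite{Ger}. The spectral condition is analogous to those of \cite{KV,DL}. Moments of the Jacobian are obtained by the method of Cass, Litterer and Lyons \cite{CLL}.

Section~\ref{sec:model} fixes the notation and recalls the rough path results that we use. Section~\ref{sec:wp} constructs the solution. Section~\ref{sec:hom} proves the limit theorems, and Section~\ref{sec:bismut} the Bismut formula. Section~\ref{sec:app} treats Lions derivatives under fast switching and returns to the two-state model. Two auxiliary lemmas are proved in the appendices.

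\section{Model Formulation}\label{sec:model}

Fix $T>0$ and $H\in(1/4,1)\setminus\{1/2\}$, and put $\alpha=H-\frac12$. Since $H>1/4$, we can choose exponents
\begin{equation}\label{eq:exponents}
\max\Big\{2,\frac1H\Big\}<q<p<\min\Big\{4,\frac1{|\alpha|}\Big\},
\qquad \frac1{1-|\alpha|}<\ell<\frac p{p-1}<2 .
\end{equation}
The environment is defined on $(\Omega^0,\mathscr F^0,\PP^0)$. A second space $(\Omega^1,\mathscr F^1,\PP^1)$ carries a two-sided $m$-dimensional fractional Brownian motion $B$ and an independent atomless $\sigma$-field $\mathscr F_0^1$ for the initial values. The expectations are $\E^0$ and $\E^1$. Unless stated otherwise, laws and $L^\gamma$ norms of random variables refer to $\PP^1$.

All Hilbert spaces are separable, and tensor products carry the Hilbert norm. For a Hilbert space $K$ and $|s|<1/2$, let $\dot H^s(K)$ be the homogeneous Sobolev space on $\R$, with
\[
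\|u\|_s^2=\frac1{2\pi}\int_\R|w|^{2s}|\widehat u(w)|^2\dd w,\qquad \widehat u(w)=\int_\R e^{-\ii wt}u(t)\dd t .
\]
For $s>0$, $\|u\|_s^2$ is a constant multiple of $\iint|u(t)-u(t')|^2|t-t'|^{-1-2s}\dd t\dd t'$, and $\dot H^{-s}$ is the dual of $\dot H^s$. We set
\[
\cH(K)=\dot H^{-\alpha}(K),\qquad \|u\|_\cH^2=c_H\|u\|_{-\alpha}^2,\qquad c_H=\Gamma(2H+1)\sin(\pi H).
\]
For a path $M$ on $[0,T]$, $\|M\|_{V^a}$ denotes the sum of its supremum norm and its $a$-variation norm.

Let $\cV$ be a Hilbert space of vector fields that is continuously embedded in $C_b^5(\R^d;\R^d)$. Examples are $H^k(\R^d;\R^d)$ with $k>5+d/2$, and the span of finitely many $C_b^5$ fields. Let $\cH_T$ be the closure in $\cH(\cV^m)$ of the set of its elements that are square-integrable and vanish outside $[0,T]$. For $\varphi\in\cH_T$, the Wiener integral $\int\varphi\,\dd B=\sum_k\int\varphi_k\dd B^k$ is a Gaussian element of $\cV$ with second moment $\|\varphi\|_\cH^2$. Our basic equation is
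\begin{equation}\label{eq:sde}
\dd X_t=\beta_t(X_t)\dd t+\varphi_t(X_t)\dd B_t,\qquad X_0=x,
\end{equation}
where $\beta\in L^1([0,T];\cV)$ and $\varphi\in\cH_T$ are deterministic. Conditioning on the environment leads to an equation of this form.

Define two bounded bilinear maps with values in $\cV\otimes\cV$ by
\[
\cC(\varphi,\psi)=\E^1\Big[\int\varphi\,\dd B\otimes\int\psi\,\dd B\Big],\qquad
\cT(\varphi,\psi)=\frac1{2\pi}\sum_{k=1}^m\int_\R\overline{\widehat\varphi_k(w)}\otimes\widehat\psi_k(w)\,\fm(w)\dd w,
\]
where $\fm(w)=\frac12\Gamma(2H+1)(-\ii w)^{1-2H}$, with the principal branch. Since $2\operatorname{Re}\fm(w)=c_H|w|^{1-2H}$,
\begin{equation}\label{eq:CT}
\cC(\varphi,\psi)=\cT(\varphi,\psi)+\cT(\psi,\varphi)^*,\qquad \|\varphi\|_\cH^2=2\tr\cT(\varphi,\varphi),
\end{equation}
where $*$ exchanges the two factors.

A rough path is a triple $\bZ=(Z^1,Z^2,Z^3)$, with $Z^j_{s,t}\in\cV^{\otimes j}$, that is a limit of iterated integrals of continuous paths of bounded variation for the distance
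\[
d_p(\bZ,\widetilde\bZ)=\sum_{j=1}^3\sup_\cP\Big(\sum_{[s,t]\in\cP}|Z^j_{s,t}-\widetilde Z^j_{s,t}|^{p/j}\Big)^{j/p}.
\]
Here $\cP$ ranges over the partitions of $[0,T]$. Using partitions of an interval $I$, put $\|\bZ\|_{p;I}^p=\sum_j\sup_\cP\sum|Z^j_{s,t}|^{p/j}$. This quantity is superadditive in $I$. A control is a continuous superadditive function $\omega(s,t)\ge0$ that vanishes on the diagonal. We use three standard facts; see \cite{LCL}, \cite[Chapters 9--11 and Appendix A]{FV} and \cite[Chapters 3, 8 and 11]{FH}. Their constants do not depend on the dimension of $\cV$.

\begin{enumerate}[(R1)]
\item The translation $T_k\bZ$ by a continuous path $k$ of finite $\ell$-variation is jointly continuous in $(k,\bZ)$, and $\|T_k\bZ\|_{p;I}\le C(\|\bZ\|_{p;I}+\|k\|_{\ell\text{-var};I})$.
\item The equation $\dd X=\dd\bZ(X)$, whose coefficient at $x$ is the evaluation $v\mapsto v(x)$, generates a flow $X_t^x$ of $C^1$ diffeomorphisms with Jacobian $J_t^x$. The triple $(X,J,J^{-1})$ is continuous in $\bZ$, locally uniformly in $(t,x)$. If $[0,T]$ is a union of $n$ intervals $I$ with $\|\bZ\|_{p;I}\le1$, then
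\[
\Theta^x:=\|X^x-x\|_{V^p}+\|J^x\|_{V^p}+\|(J^x)^{-1}\|_{V^p}\le Ce^{Cn}.
\]
\item Let $2\le a<p$ and let $\omega$ be a control. If $\|Z^j_{s,t}\|_{L^\gamma}\le C_\gamma\omega(s,t)^{j/a}$ for all $\gamma$ and $j\le3$, then $\|\bZ\|_{p;[0,T]}$ has $L^\gamma$ norm at most $C_\gamma'\omega(0,T)^{1/a}$. If two such rough paths also satisfy $\|Z^j_{s,t}-\widetilde Z^j_{s,t}\|_{L^\gamma}\le C_\gamma\theta\,\omega(s,t)^{j/a}$, then $\|d_p(\bZ,\widetilde\bZ)\|_{L^\gamma}\le C\theta$, where $C$ depends on $\omega$ only through a bound for $\omega(0,T)$. This is Kolmogorov's criterion after a deterministic time change.
\end{enumerate}

\section{Well-posedness}\label{sec:wp}

\subsection{Multiplier estimates}

\begin{lemma}\label{lem:mult}
Let $0<|s|<1/2$, $u\in\dot H^s(K)$, and let $M$ take values in the bounded operators from $K$ to another Hilbert space.
\begin{enumerate}[(i)]
\item If $M$ is a step function on $\R$ with at most $N\ge1$ jumps, then $\|Mu\|_s\le CN^{|s|}\|M\|_\infty\|u\|_s$.
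\item If $M$ is right-continuous on $[0,T]$ and extended by constants, and $1\le a<1/|s|$, then
\[
\|Mu\|_s\le C\|M\|_\infty^{1-a|s|}\|M\|_{V^a}^{a|s|}\|u\|_s .
\]
\item For $u\in\cH(K)$, the path $t\mapsto u\one_{[0,t]}$ is continuous in $\cH(K)$, and its $V^q$ norm is at most $C\|u\|_\cH$.
\end{enumerate}
The constants do not depend on the Hilbert spaces.
\end{lemma}

\begin{proof}
(i) By duality we may assume $s>0$. Normalize $\|M\|_\infty=1$, and let $D(t)$ be the distance from $t$ to the set of jumps. Since $M(t')=M(t)$ for $|t-t'|<D(t)$, the double integral form of the norm gives
\[
\|Mu\|_s^2\le2\|u\|_s^2+C\int_\R|u(t)|^2D(t)^{-2s}\dd t .
\]
The set $\{D<\rho\}$ has measure at most $2N\rho$. Thus $D^{-2s}$ has norm at most $CN^{2s}$ in the Lorentz space $L^{1/(2s),\infty}$. Apply H\"older's inequality in Lorentz spaces and the Sobolev embedding $\dot H^s\subset L^{2/(1-2s),2}$ of \cite{Pee} to the scalar function $|u|$, whose $\dot H^s$ norm is at most $\|u\|_s$. This bounds the last integral by $CN^{2s}\|u\|_s^2$.

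(ii) Let $\|M\|_\infty=1$ and $V=\|M\|_{V^a}$. Define a step function $M_k$ by holding each value of $M$ until $M$ has moved from it by more than $2^{-k}$. Then $\|M-M_k\|_\infty\le2^{-k}$, and $M_k$ has at most $(2^kV)^a$ jumps. By (i), the series $M_0u+\sum_k(M_{k+1}-M_k)u$ has norm at most $C\sum_k2^{-k}(2^kV)^{a|s|}\|u\|_s\le CV^{a|s|}\|u\|_s$. Its sum is the pointwise product when $u$ is a locally integrable function, and defines the product otherwise.

(iii) Let $I_1,\dots,I_N$ be disjoint intervals. If $\alpha<0$, apply (i) to $\sum_j\pm\one_{I_j}$ and average over the signs. This gives $\sum_j\|u\one_{I_j}\|_\cH^2\le CN^{2|\alpha|}\|u\|_\cH^2$.

If $\alpha>0$, take $g_j\in\dot H^\alpha(K)$. At a given pair of points, at most two of the functions $\one_{I_j}g_j$ have a nonzero increment. Therefore
\[
\Big\|\sum_j\one_{I_j}g_j\Big\|_\alpha^2\le2\sum_j\|\one_{I_j}g_j\|_\alpha^2\le C\sum_j\|g_j\|_\alpha^2 .
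\]
The dual inequality is $\sum_j\|u\one_{I_j}\|_\cH^2\le C\|u\|_\cH^2$.

In both cases, the $N$th largest of the numbers $\|u\one_I\|_\cH$ along any partition is at most $CN^{-\min\{H,1/2\}}\|u\|_\cH$. The $q$th powers of these bounds are summable by \eqref{eq:exponents}. For $u\in C_c^\infty$, (ii) gives $\|u\one_I\|_\cH\le C_u\|\one_I\|_\cH=C_u|I|^H$. Continuity for general $u$ follows by density and (i).
\end{proof}

For $\varphi\in\cH_T$, let $\omega_\varphi(s,t)$ be the $q$th power of the $q$-variation of $u\mapsto\varphi\one_{[0,u]}$ on $[s,t]$. It is a control, and Lemma~\ref{lem:mult}(iii) applied to $\varphi\one_{[s,t]}$ gives
\begin{equation}\label{eq:control}
\|\varphi\one_{[s,t]}\|_\cH^q\le\omega_\varphi(s,t)\le C\|\varphi\one_{[s,t]}\|_\cH^q .
\end{equation}

\subsection{The lift of a fractional Wiener integral}

Let $\rho$ be a smooth, even probability density with compact support. Set $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$ and $B^\delta=\rho_\delta*B$. For $\varphi,\psi\in\cH_T\cap L^2$, define
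\[
\cT_\delta(\varphi,\psi)=\E^1\iint_{s<t}\varphi_s\dot B^\delta_s\otimes\psi_t\dot B^\delta_t\,\dd s\dd t,\qquad
\cC_\delta(\varphi,\psi)=\cC(\rho_\delta*\varphi,\rho_\delta*\psi).
\]

\begin{lemma}\label{lem:trace}
We have $|\cT_\delta(\varphi,\psi)|\le C\|\varphi\|_\cH\|\psi\|_\cH$ uniformly in $\delta$, and $\cT_\delta(\varphi,\psi)\to\cT(\varphi,\psi)$ as $\delta\to0$.
\end{lemma}

The proof is in Appendix~\ref{app:trace}. By the lemma, density and \eqref{eq:CT}, if an interval $I$ lies to the left of an interval $I'$, then
\begin{equation}\label{eq:causal}
\cT(\varphi\one_{I'},\psi\one_I)=0,\qquad \cT(\varphi\one_I,\psi\one_{I'})=\cC(\varphi\one_I,\psi\one_{I'}).
\end{equation}

\begin{theorem}\label{thm:bdg}
For $\varphi\in\cH_T\cap L^2$, the iterated integrals of $\int_0^\cdot\varphi\,\dd B^\delta$ converge as $\delta\to0$, for $d_p$ and in every $L^\gamma$, to a rough path $\bZ(\varphi)$. For $\gamma\ge2$ and every interval $I\subset[0,T]$,
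\begin{equation}\label{eq:bdg}
\|\varphi\one_I\|_\cH\le\big\|\,\|\bZ(\varphi)\|_{p;I}\big\|_{L^\gamma}\le C_\gamma\|\varphi\one_I\|_\cH .
\end{equation}
If $\|\varphi\|_\cH,\|\psi\|_\cH\le R$, then
\begin{equation}\label{eq:lip}
\|d_p(\bZ(\varphi),\bZ(\psi))\|_{L^\gamma}\le C_{\gamma,R}\|\varphi-\psi\|_\cH .
\end{equation}
Consequently, $\bZ(\varphi)$ and both estimates extend to all of $\cH_T$.
\end{theorem}

\begin{proof}
\textit{Step 1: multilinear estimates.}
Let $\varphi^1,\varphi^2,\varphi^3\in\cH_T\cap L^2$. Denote by $S_j^\delta$ the integral of $\varphi^1_{u_1}\dot B^\delta_{u_1}\otimes\dots\otimes\varphi^j_{u_j}\dot B^\delta_{u_j}$ over $\{u_1<\dots<u_j\}$. Its kernel $f_j$ is given recursively by
\begin{equation}\label{eq:kernel}
f_1=\varphi^1,\qquad f_{j+1}(u)=(f_j\one_{[0,u]})\otimes\varphi^{j+1}_u .
\end{equation}
Here $f_j$ is viewed as a function of its last time variable, with values in $\cH(\cV^m)^{\otimes(j-1)}\otimes\cV^m$. By Lemma~\ref{lem:mult}(iii), the multiplier $u\mapsto f_j\one_{[0,u]}$ has $V^q$ norm at most $C\|f_j\|_\cH$. Since $q|\alpha|<1$, Lemma~\ref{lem:mult}(ii) and induction give
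\[
\|f_j\|_\cH\le C\prod_{i\le j}\|\varphi^i\|_\cH .
\]

Let $\mathcal I_j$ be the multiple Wiener integral, and put $\mathcal I_j^\delta(f)=\mathcal I_j(\rho_\delta^{\otimes j}*f)$. Wick's formula yields
\begin{equation}\label{eq:wick}
\begin{aligned}
S_1^\delta&=\mathcal I_1^\delta(f_1),\qquad S_2^\delta=\mathcal I_2^\delta(f_2)+\cT_\delta(\varphi^1,\varphi^2),\\
S_3^\delta&=\mathcal I_3^\delta(f_3)+\mathcal I_1^\delta\big(M_{12}^\delta\varphi^3+M_{13}^\delta\varphi^2+M_{23}^\delta\varphi^1\big),
\end{aligned}
\end{equation}
where the tensor factors are placed in the order $1,2,3$, and
\begin{gather*}
M_{12}^\delta(u)=\cT_\delta(\varphi^1,\varphi^2\one_{[0,u]}),\qquad
M_{23}^\delta(u)=\cT_\delta(\varphi^2\one_{[u,T]},\varphi^3),\\
M_{13}^\delta(u)=\cC_\delta(\varphi^1\one_{[0,u]},\varphi^3\one_{[u,T]}).
\end{gather*}
Convolution with $\rho_\delta$ is a contraction of $\cH$. Lemmas~\ref{lem:trace} and~\ref{lem:mult}(iii) therefore show that $\|M_{ik}^\delta\|_{V^q}\le C\|\varphi^i\|_\cH\|\varphi^k\|_\cH$. By Lemma~\ref{lem:mult}(ii) and Gaussian hypercontractivity,
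\begin{equation}\label{eq:multi}
\|S_j^\delta\|_{L^\gamma}\le C_\gamma\prod_{i\le j}\|\varphi^i\|_\cH .
\end{equation}

As $\delta\to0$, convolution with $\rho_\delta$ tends strongly to the identity. The bounded forms $\cT_\delta,\cC_\delta$ converge pointwise, hence uniformly on compact sets. Thus each $M_{ik}^\delta$ converges uniformly in $u$, and Lemma~\ref{lem:mult}(ii) gives convergence of the products in \eqref{eq:wick}. So $S_j^\delta$ converges in $L^\gamma$. Its limit is given by \eqref{eq:wick} with $\delta$ omitted, and this formula extends continuously to $\cH_T$.

\textit{Step 2: pathwise estimates.}
Take $\varphi^i=\varphi\one_{[s,t]}$. By \eqref{eq:control} and \eqref{eq:multi}, $\|S_j^\delta\|_{L^\gamma}\le C_\gamma\omega_\varphi(s,t)^{j/q}$. The integrands $\varphi\one_{[s,t]}$ form a compact subset of $\cH_T$, so the convergence in Step~1 is uniform in $(s,t)$. Interpolating between these two facts, we obtain for $a\in(q,p)$
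\[
\|S_j^\delta-S_j^{\delta'}\|_{L^\gamma}\le o(1)\,\omega_\varphi(s,t)^{j/a}\qquad\text{as }\delta,\delta'\to0 .
\]
Now (R3) gives convergence for $d_p$. Applied to $\varphi\one_I$, it also gives the upper bound in \eqref{eq:bdg}. The lower bound is the isometry of the Wiener integral. Finally, \eqref{eq:lip} follows from multilinearity, \eqref{eq:multi} and (R3), with the control $\omega_\varphi+\omega_\psi+\|\varphi-\psi\|_\cH^{-q}\omega_{\varphi-\psi}$.
\end{proof}

We define the solution of \eqref{eq:sde} as the flow in (R2) driven by $T_k\bZ(\varphi)$, where $k=\int_0^\cdot\beta_s\dd s$. For $\varphi\in\cH_T\cap L^2$, it is the limit in probability of the solutions of the ordinary differential equations driven by $B^\delta$. This is the interpretation used in \cite{HL22}. If $H>1/2$ and $\varphi$ is a step function, it is the Young solution between consecutive jumps.

\begin{remark}
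The time regularity $\varphi\in\cH_T$ is minimal, since it is needed to define the first level. For $H\le1/4$ and $m\ge2$, the usual approximations of the L\'evy area diverge already for constant $\varphi$; see \cite{CQ}.
\end{remark}

\section{Quenched Homogenization}\label{sec:hom}

\subsection{A criterion for deterministic environments}

\begin{theorem}\label{thm:criterion}
Let $\dim\cV<\infty$ and $\varphi_n\in\cH_T$. The pairs $(B,\bZ(\varphi_n))$ converge in law if and only if the following two conditions hold.
\begin{enumerate}[(a)]
\item The sequence $\varphi_n$ converges weakly in $\cH_T$ to some $\bar\varphi$.
\item With $u_n=\varphi_n-\bar\varphi$, there is a continuous path $\tau$ in $\cV\otimes\cV$ such that
\[
\cT(u_n\one_{[s,t]},u_n\one_{[s,t]})\longrightarrow\tau_{s,t}:=\tau_t-\tau_s,\qquad 0\le s\le t\le T .
\]
\end{enumerate}
In that case, let $\bar\bZ=\bZ(\bar\varphi)$. Let $W$ be a continuous centered Gaussian process, independent of $B$, with independent increments of covariance $\tau_{s,t}+\tau_{s,t}^*$. The limit $(B,\bZ)$ satisfies $Z^1_{s,t}=\bar Z^1_{s,t}+W_{s,t}$ and
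\begin{equation}\label{eq:level2}
Z^2_{s,t}=\bar Z^2_{s,t}+\int_s^t\bar Z^1_{s,u}\otimes\dd W_u+\int_s^tW_{s,u}\otimes\dd\bar Z^1_u+\int_s^tW_{s,u}\otimes\dd W_u+\tau_{s,t},
\end{equation}
where the integrals are $L^2$ limits of left-point sums. If $\bar\varphi=0$, then $Z^3$ is the Lyons extension of $(Z^1,Z^2)$.
\end{theorem}

\begin{proof}
Assume (a) and (b). Then $\varphi_n$ is bounded. For a partition $\cP$, put $e_n(\cP)=\max_{I\in\cP}\|\varphi_n\one_I\|_\cH$. By Lemma~\ref{lem:mult}(i), $u_n\one_I$ tends weakly to zero. Thus \eqref{eq:CT} gives $\|\varphi_n\one_{[s,t]}\|_\cH^2\to\|\bar\varphi\one_{[s,t]}\|_\cH^2+2\tr\tau_{s,t}$, and therefore
\begin{equation}\label{eq:noconc}
\lim_{|\cP|\to0}\limsup_{n\to\infty}e_n(\cP)=0 .
\end{equation}

\textit{Step 1: the first level.}
We claim that
\begin{equation}\label{eq:decor}
\cC(u_n\one_I,u_n\one_{I'})\longrightarrow0\quad\text{if $I$ and $I'$ have disjoint interiors.}
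\end{equation}
If the intervals are at positive distance, the kernel $H(2H-1)|t-s|^{2H-2}$ of $\cC$ is smooth near $I\times I'$. Its pairing in $s$ with the weakly null sequence $u_n\one_I$ tends to zero in $C^1$ near $I'$. Since $u_n\one_{I'}$ is bounded in $\cH$, the claim follows. If the intervals are adjacent, remove a short interval $[s,t]$ at their common endpoint. This changes the upper limit by at most $C(\tr\tau_{s,t})^{1/2}$, which is arbitrarily small.

By (a), (b) and \eqref{eq:decor}, the covariances of the Gaussian processes $(B,Z^1(\varphi_n))$ converge to those of $(B,\bar Z^1+W)$. Using also \eqref{eq:causal}, we see that $\cT(\varphi_n\one_I,\varphi_n\one_{I'})$ and $\cC(\varphi_n\one_I,\varphi_n\one_{I'})$ converge for every pair of intervals.

\textit{Step 2: tightness.}
Take $p_0\in(q,p)$ and $\gamma>q$. Theorem~\ref{thm:bdg} holds with $p_0$ in place of $p$, so the $p_0$-variation norms are bounded in $L^\gamma$. Moreover, by \eqref{eq:bdg} and \eqref{eq:control},
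\[
\E^1\max_{I\in\cP}\|\bZ(\varphi_n)\|_{p_0;I}^\gamma\le C\sum_{I\in\cP}\|\varphi_n\one_I\|_\cH^\gamma\le Ce_n(\cP)^{\gamma-q}.
\]
With \eqref{eq:noconc}, this gives equicontinuity in probability. Equicontinuous sets that are bounded in $p_0$-variation are relatively compact for $d_p$, by the Arzel\`a--Ascoli theorem and interpolation. Hence the laws are tight.

\textit{Step 3: the higher levels.}
Fix $[s,t]$ and a partition $\cP=\{I_1,I_2,\dots\}$ of it. Consider \eqref{eq:kernel} and \eqref{eq:wick}, without $\delta$, for $\varphi^i=\varphi_n\one_{[s,t]}$. Each multiplier $M$ in these formulas has bounded $V^q$ norm and oscillation at most $Ce_n(\cP)$ on each $I_i$. For $M(u)=f_2\one_{[0,u]}$, this follows from the bound $\|f_2\one_I\|_\cH\le C\|\varphi_n\one_I\|_\cH$ given by Lemma~\ref{lem:mult}(ii).

Let $M^\cP$ be the left-point step approximation of $M$. Then $\|M-M^\cP\|_{V^q}\le C$, and Lemma~\ref{lem:mult}(ii) gives
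\[
\|(M-M^\cP)\varphi_n\one_{[s,t]}\|_\cH\le Ce_n(\cP)^{1-q|\alpha|}.
\]
We replace the multipliers one at a time. For $f_3$, we first discretize the outer multiplier and then $f_2$. The second replacement is controlled by Lemma~\ref{lem:mult}(ii) and (iii), since discretization does not increase the $V^q$ norm.

The kernel $f_j$ becomes $\sum_{i_1<\dots<i_j}\varphi_n\one_{I_{i_1}}\otimes\dots\otimes\varphi_n\one_{I_{i_j}}$. Thus, up to an $L^2$ error $Ce_n(\cP)^{1-q|\alpha|}$, $Z^j_{s,t}(\varphi_n)$ is a polynomial in the increments of $Z^1(\varphi_n)$ along $\cP$. Its coefficients converge by Step~1. These polynomials therefore converge in law and in moments, jointly with $B$. By \eqref{eq:noconc}, their limits are Cauchy in $L^2$ as $|\cP|\to0$, and the finite-dimensional distributions of $(B,\bZ(\varphi_n))$ converge. Together with Step~2, this proves convergence in law.

For $j=2$, the limiting polynomial is
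\[
\sum_{i<k}\big(Z^1_{I_i}\otimes Z^1_{I_k}-\cC(\bar\varphi\one_{I_i},\bar\varphi\one_{I_k})\big)+\cT(\bar\varphi\one_{[s,t]},\bar\varphi\one_{[s,t]})+\tau_{s,t}.
\]
Expanding $Z^1=\bar Z^1+W$ and letting $|\cP|\to0$ gives \eqref{eq:level2}. If $\bar\varphi=0$, then \eqref{eq:multi} yields $\|Z^j_{s,t}\|_{L^\gamma}\le C_\gamma(\tr\tau_{s,t})^{j/2}$. By Kolmogorov's criterion, all three levels have finite $p_1$-variation for every $p_1>2$. Uniqueness in Lyons' extension theorem identifies $Z^3$.

\textit{Step 4: necessity.}
Suppose that $(B,\bZ(\varphi_n))$ converges in law. Since the variables lie in a fixed finite sum of Wiener chaoses, their moments are bounded and converge. Thus $\varphi_n$ is bounded and its inner products with step functions converge, which gives (a).

Also $\cT(\varphi_n\one_{[s,t]},\varphi_n\one_{[s,t]})=\E^1Z^2_{s,t}(\varphi_n)$ converges to a continuous function of $(s,t)$ that vanishes on the diagonal. By (a), the same holds with $u_n$ in place of $\varphi_n$. The proof of \eqref{eq:decor} used nothing more than this. By \eqref{eq:decor} and \eqref{eq:causal}, the limit is additive in the interval, which gives (b).
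\end{proof}

By \eqref{eq:CT}, $\tau$ is constant exactly when $\varphi_n\to\bar\varphi$ strongly. Thus the part of the norm that is lost in the weak limit reappears as a noise with independent increments.

\subsection{Stationary ergodic environments}

\begin{assumption}\label{ass:env}
The process $(F_t,A_t)_{t\in\R}$ on $\Omega^0$ takes values in $\cV^m\times\cV$. It is measurable, stationary and ergodic, and $\E^0|F_0|^2+\E^0|A_0|<\infty$.
\end{assumption}

Define the spectral measure $\nu$ and the quantity $[F]_H\in[0,\infty]$ by
\[
\mathcal R(t):=\sum_{k=1}^m\E^0[F_{0,k}\otimes F_{t,k}]=\int_\R e^{\ii wt}\nu(\dd w),\qquad
[F]_H^2=\int_\R|w|^{1-2H}\tr\nu(\dd w).
\]
At $w=0$ the last integrand is $0$ for $H<1/2$ and $+\infty$ for $H>1/2$. In the second case, $[F]_H<\infty$ forces $\E^0F_0=0$. When $[F]_H<\infty$, set
\begin{equation}\label{eq:Sigma}
\Sigma=\frac{\Gamma(2H+1)}2\int_\R(-\ii w)^{1-2H}\nu(\dd w),\qquad
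c_\Sigma^j(x)=\sum_{l=1}^d\partial_{x'_l}\Sigma^{lj}(x,x')\big|_{x'=x}.
\end{equation}
Here $v\otimes v'\in\cV\otimes\cV$ is identified with the matrix $(v^l(x)v'^j(x'))_{l,j}$. By the spectral theorem and the Cauchy--Schwarz inequality, $\Sigma$ is of trace class, and it is continuous in trace norm as a function of $F$ for the seminorm $[\cdot]_H$.

We consider
\begin{equation}\label{eq:fast}
\dd X_t^\varepsilon=A_{t/\varepsilon}(X_t^\varepsilon)\dd t+\varphi_t^\varepsilon(X_t^\varepsilon)\dd B_t,\qquad
\varphi_t^\varepsilon=\varepsilon^{\frac12-H}F_{t/\varepsilon}\one_{[0,T]}(t).
\end{equation}
This contains \eqref{eq:HL}. The following lemma, in which $n$ is a real parameter, is proved in Appendix~\ref{app:erg}.

\begin{lemma}\label{lem:erg}
Let Assumption~\ref{ass:env} hold, let $0<|s|<1/2$, and let $k$ be a Schwartz function. Then, $\PP^0$-almost surely:
\begin{enumerate}[(i)]
\item $\limsup_{n\to\infty}n^{-1}\|F\one_{[0,n]}\|_s^2\le C_s\int|w|^{2s}\tr\nu(\dd w)$;
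\item $\|k*(F\one_{nI})-(k*F)\one_{nI}\|_0^2=o(n)$ for every bounded interval $I$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Quenched homogenization]\label{thm:quenched}
Let $H\in(1/4,1)\setminus\{1/2\}$ and let Assumption~\ref{ass:env} hold.
\begin{enumerate}[(i)]
\item Suppose that $[F]_H<\infty$. Let $W$ be a $\cV$-valued Wiener process with covariance $\Sigma+\Sigma^*$, independent of $B$. Let $\mathbf W$ be its lift with second level $\int_s^tW_{s,u}\otimes\dd W_u+(t-s)\Sigma$, the integral being It\^o's. For $\PP^0$-almost every environment,
\[
(B,\bZ(\varphi^\varepsilon))\longrightarrow(B,\mathbf W)\quad\text{in law under $\PP^1$, as $\varepsilon\to0$.}
\]
Moreover, the flow of \eqref{eq:fast}, its Jacobian and the inverse Jacobian converge jointly in law, locally uniformly, to those of the It\^o equation
\begin{equation}\label{eq:limit}
\dd X_t=\big((\E^0A_0)(X_t)+c_\Sigma(X_t)\big)\dd t+W(X_t,\dd t).
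\end{equation}
\item If $[F]_H=\infty$, then $\|\varphi^\varepsilon\|_\cH\to\infty$ almost surely, infinite values being allowed. In particular, the Gaussian variables $\int\varphi^\varepsilon\dd B$, when defined, are not tight.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $n=1/\varepsilon$. By scaling, for $I\subset[0,T]$,
\begin{equation}\label{eq:scale}
\cT(\varphi^\varepsilon\one_I,\varphi^\varepsilon\one_I)=n^{-1}\cT(F\one_{nI},F\one_{nI}),\qquad
\|\varphi^\varepsilon\one_I\|_\cH^2=n^{-1}\|F\one_{nI}\|_\cH^2 .
\end{equation}
Call $k$ a filter if $\widehat k\in C_c^\infty(\R\setminus\{0\})$ is even and $0\le\widehat k\le1$.

\textit{Step 1: coefficients with compact spectrum.}
Suppose that $F$ takes values in a finite-dimensional subspace and that $\nu$ has compact support in $\R\setminus\{0\}$. Choose a filter $k$ with $k*F=F$. Put $u=F\one_{nI}$ and $e=u-k*u$. Lemma~\ref{lem:erg}(ii) gives $\|e\|_0^2=o(n)$.

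Take $\alpha'$ of the same sign as $\alpha$, with $|\alpha|<|\alpha'|<1/2$. By Lemmas~\ref{lem:erg}(i) and~\ref{lem:mult}(i), $\|u\|_\cH^2=O(n)$ and $\|e\|_{-\alpha'}^2\le\|u\|_{-\alpha'}^2=O(n)$. Interpolation gives $\|e\|_\cH^2=o(n)$.

Thus $\varphi^\varepsilon$ is bounded in $\cH$. It differs by $o(1)$ from a function whose Fourier transform vanishes on $\{|w|\le c/\varepsilon\}$, so it tends weakly to zero. Let $k_1$ be the real Schwartz function with $\widehat k_1=\fm\widehat k$. With summation over the $m$ components understood, Lemma~\ref{lem:erg}(ii) and Birkhoff's theorem give
\[
\cT(u,u)=\int_\R(k*u)\otimes(k_1*u)\dd t+o(n)
=\int_{nI}F_t\otimes(k_1*F)_t\dd t+o(n)=n|I|\Sigma+o(n).
\]
The exceptional set does not depend on $I$. By \eqref{eq:scale}, Theorem~\ref{thm:criterion} applies along every sequence $\varepsilon\to0$, with $\bar\varphi=0$ and $\tau_t=t\Sigma$. This proves the convergence of the lifts.

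\textit{Step 2: general coefficients.}
Let $[F]_H<\infty$. Choose filters $k_j$ with $\widehat k_j\to1$ on $\R\setminus\{0\}$, and finite-rank orthogonal projections $\Pi_j$ increasing to the identity of $\cV$. Step~1 applies to $F^j=\Pi_j(k_j*F)$, and $[F-F^j]_H\to0$ by dominated convergence. Denote the associated objects by $\varphi^{\varepsilon,j}$, $\Sigma^j$ and $\mathbf W^j$.

Apply Lemma~\ref{lem:erg}(i) to $F$ and to each $F-F^j$. By \eqref{eq:scale} and \eqref{eq:lip}, almost surely and for all $j$,
\[
\limsup_{\varepsilon\to0}\E^1d_p\big(\bZ(\varphi^\varepsilon),\bZ(\varphi^{\varepsilon,j})\big)\le C[F-F^j]_H .
\]
Since $\Sigma^j\to\Sigma$ in trace norm, the square roots of the covariances converge in Hilbert--Schmidt norm. Construct all the Wiener processes from one cylindrical Wiener process. The It\^o isometry, hypercontractivity and (R3) then give $\mathbf W^j\to\mathbf W$ in probability. Letting first $\varepsilon\to0$ and then $j\to\infty$ proves the convergence of the lifts.

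By Birkhoff's theorem, $\int_0^tA_{s/\varepsilon}\dd s\to t\,\E^0A_0$ uniformly on $[0,T]$, with bounded total variation. The convergence therefore holds in $\ell$-variation. By (R1) and (R2), the flows converge to the flow driven by the translate of $\mathbf W$. The equation driven by the It\^o lift is the It\^o equation \cite[Theorem 9.1]{FH}, and adding $(t-s)\Sigma$ to the second level adds the drift $c_\Sigma$. This gives \eqref{eq:limit}.

\textit{Step 3: necessity.}
For a filter $k$, define $k_2$ by $\widehat k_2=|w|^{-\alpha}\widehat k$. By \eqref{eq:scale}, Lemma~\ref{lem:erg}(ii) and Birkhoff's theorem,
\[
\|\varphi^\varepsilon\|_\cH^2\ge\frac{c_H}n\|k_2*(F\one_{[0,nT]})\|_0^2\longrightarrow c_HT\int\widehat k(w)^2|w|^{1-2H}\tr\nu(\dd w).
\]
Taking $k=k_j$ proves (ii) if the integral defining $[F]_H$ diverges on $\R\setminus\{0\}$. In the remaining case, $H>1/2$ and $\E^0F_0\ne0$. Then $|\int_0^T\varphi_t^\varepsilon\dd t|\to\infty$. Since $\one_{[0,T]}\in\dot H^\alpha$, we again have $\|\varphi^\varepsilon\|_\cH\to\infty$.
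\end{proof}

\begin{remark}\label{rem:condition}
(i) For $H<1/2$, Fubini's theorem shows that $[F]_H<\infty$ is equivalent to $\int_0^1t^{2H-2}\E^0|F_t-F_0|^2\dd t<\infty$. No decay of correlations is needed. For $H>1/2$, it suffices that $\int_0^\infty t^{2H-2}|\tr\mathcal R(t)|\dd t<\infty$. To see this, take real parts in
\[
\int_0^\infty t^{2H-2}e^{-\delta t}\tr\mathcal R(t)\dd t=\Gamma(2H-1)\int(\delta-\ii w)^{1-2H}\tr\nu(\dd w)
\]
and let $\delta\to0$. Thus correlations of order $t^{-a}$ with $a>2H-1$ are allowed, even when they are not integrable. Every centered square-integrable periodic coefficient is also allowed for $H>1/2$.

(ii) The same computations give
\[
\Sigma=H(2H-1)\int_0^\infty t^{2H-2}\big(\mathcal R(t)-\one_{\{H<1/2\}}\mathcal R(0)\big)\dd t
\]
whenever $[F]_H<\infty$ and this integral converges absolutely. For a Markov environment, this is the expression in \cite{HL22} in terms of a fractional power of the generator. Integrating Theorem~\ref{thm:quenched} over the environment recovers the annealed convergence.
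\end{remark}

\section{Bismut Formula}\label{sec:bismut}

From now on, $H>1/2$ and $m=d$. Let $\mathbb S$ be a finite set. Fix an amplitude $\kappa>0$ and a right-continuous path $r:[0,T]\to\mathbb S$ with $N$ jumps. We consider
\begin{equation}\label{eq:mv}
\dd X_t=b(X_t,\mu_t,r_t)\dd t+\kappa\sigma(X_t,r_t)\dd B_t,\qquad \mu_t=\mathcal L(X_t),\qquad X_0=\xi\in L^2(\mathscr F_0^1).
\end{equation}
If $r$ is a sample path of the environment, then $\mu_t$ is the conditional law of $X_t$. For $\mu=\mathcal L(\xi)$, write $(P_T^rf)(\mu)=\E^1f(X_T)$. A function $U$ on $\mathcal P_2(\R^d)$ is Lions differentiable if $\xi\mapsto U(\mathcal L(\xi))$ is Fr\'echet differentiable on $L^2$. Its derivative is written $\eta\mapsto\E^1[D^LU(\mu)(\xi)\eta]$.

\begin{assumption}\label{ass:mv}
The following conditions hold for each $i\in\mathbb S$.
\begin{enumerate}[(i)]
\item The columns $\sigma_k(\cdot,i)$ belong to $\cV$. The matrix $\sigma(x,i)$ is invertible, and its inverse is bounded in $x$.
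\item The map $b_i:\mathcal P_2(\R^d)\to\cV$, $b_i(\mu)=b(\cdot,\mu,i)$, is bounded and Lions differentiable. The derivative $D^Lb_i(\mu)(z)\in L(\R^d;\cV)$ is bounded and Lipschitz in $(\mu,z)$, for the Wasserstein distance $W_2$.
\end{enumerate}
\end{assumption}

Put $\varphi_t=\kappa\sigma(\cdot,r_t)\one_{[0,T]}(t)$, and fix $R\ge\|\varphi\|_\cH+\max_i\|b_i\|_\infty$. Constants $C_R$ may depend on $R$ and on the fixed data, but not otherwise on $r$ or $\kappa$, and not on $\mu$. Denote the solution of \eqref{eq:sde} by $X^{x,\beta}$.

\begin{lemma}\label{lem:jac}
If $\sup_t|\beta_t|\le R$, the variable $\Theta^x$ in (R2) satisfies $\sup_x\|\Theta^x\|_{L^\gamma}\le C_{R,\gamma}$ for every $\gamma<\infty$.
\end{lemma}

\begin{proof}
Let $h$ be a Cameron--Martin path of $B$ with norm $|h|_{\rm CM}$, and put $k=\int_0^\cdot\varphi\,\dd h$. Take disjoint intervals $I_1,\dots,I_n$ and unit vectors $v_j\in\cV$ in the directions of the increments $k_{I_j}$. By Lemma~\ref{lem:mult}(i),
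\[
\sum_{j=1}^n|k_{I_j}|\le\Big\|\sum_j\one_{I_j}\langle v_j,\varphi\rangle_\cV\Big\|_\cH|h|_{\rm CM}\le CRn^\alpha|h|_{\rm CM}.
\]
The $n$th largest increment along a partition is thus at most $CRn^{\alpha-1}|h|_{\rm CM}$. Since $\ell(1-\alpha)>1$, we get $\|k\|_{V^\ell}\le CR|h|_{\rm CM}$.

We now argue as in \cite{CLL}. Here $\bZ(\varphi)$ is defined pathwise by Young integration, so adding $h$ to the noise translates it by $k$. By \eqref{eq:bdg}, the set $\mathcal A$ of noise paths with $\|\bZ(\varphi)\|_{p;[0,T]}\le CR$ has probability at least $1/2$. Borell's inequality shows that, with probability at least $1-e^{-a^2/2}$, the noise is the sum of an element of $\mathcal A$ and a path $h$ with $|h|_{\rm CM}\le a$.

Let $\mathcal N$ be the number of successive intervals on which the driver of \eqref{eq:sde} has norm $\|\cdot\|_{p;I}$ equal to one. By (R1), on each of them either the lift associated with the element of $\mathcal A$, or the path $k+\int_0^\cdot\beta_s\dd s$, has norm bounded below by a constant. Superadditivity gives $\mathcal N\le C_R(1+a^\ell)$. Since $\ell<2$, all exponential moments of $\mathcal N$ are bounded in terms of $R$. The claim follows from (R2).
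\end{proof}

For a solution of \eqref{eq:mv}, let $J$ be the Jacobian at $x=\xi$ of \eqref{eq:sde} with $\beta_t=b_{r_t}(\mu_t)$. For $\eta\in L^2(\mathscr F_0^1)$, define $G_t\in\R^d$ and deterministic $\zeta_t^i\in\cV$ by the linear system
\begin{equation}\label{eq:var}
G_t=J_t\Big(\eta+\int_0^tJ_s^{-1}\zeta_s^{r_s}(X_s)\dd s\Big),\qquad
\zeta_t^i=\E^1\big[D^Lb_i(\mu_t)(X_t)G_t\big].
\end{equation}

\begin{lemma}\label{lem:smooth}
Under Assumption~\ref{ass:mv}, equations \eqref{eq:mv} and \eqref{eq:var} have unique solutions, and $\|\zeta^i\|_{V^p}\le C_R\|\eta\|_{L^2}$. For $f\in C_b^2$, the map $\xi\mapsto\E^1f(X_T)$ is Fr\'echet differentiable, with derivative $\eta\mapsto\E^1\langle\nabla f(X_T),G_T\rangle$.
\end{lemma}

\begin{proof}
Between the jumps of $r$, \eqref{eq:sde} is a Young equation. Its first two variations in $(x,\beta)$ solve linear Young equations and have moments bounded uniformly in $x$ \cite{HN,NS}. The first variation in the direction $(v,\beta')$ is $J_t(v+\int_0^tJ_s^{-1}\beta'_s(X_s)\dd s)$. We integrate it along a segment and apply Lemma~\ref{lem:jac} conditionally on $\mathscr F_0^1$. For drifts bounded by $R$, this gives
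\begin{equation}\label{eq:stab}
\|X_t^{\xi,\beta}-X_t^{\xi',\beta'}\|_{L^2}\le C_R\|\xi-\xi'\|_{L^2}+C_R\int_0^t|\beta_s-\beta_s'|\dd s .
\end{equation}
Since $b_i$ is Lipschitz for $W_2$, Picard iteration in $(\mu_t)$ yields a unique solution of \eqref{eq:mv}, which is Lipschitz in $\xi$.

Substituting $G$ into the second equation of \eqref{eq:var} gives a Volterra equation for $\zeta$ with a bounded continuous kernel. It has a unique continuous solution, with $\|\zeta^i\|_\infty\le C_R\|\eta\|_{L^2}$. Hence
\begin{equation}\label{eq:G}
\|G\|_{V^p}\le C_R(\Theta^\xi)^2\big(|\eta|+\|\eta\|_{L^2}\big).
\end{equation}
Assumption~\ref{ass:mv}(ii) also gives
\[
|\zeta_t^i-\zeta_s^i|\le C\|G_t-G_s\|_{L^2}+C_R\|\eta\|_{L^2}\|X_t-X_s\|_{L^2}.
\]
Since $p\ge2$, Minkowski's inequality bounds the $p$-variation in $L^2$ by the $L^2$ norm of the pathwise $p$-variation. This proves the estimate for $\|\zeta^i\|_{V^p}$.

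Let $X'$ solve \eqref{eq:mv} with initial value $\xi+\eta$ and laws $\mu_t'$. Put $\Delta_t=\|X_t'-X_t-G_t\|_{L^1}$. Taylor's formula for the flow and for $b_i$ gives
\[
\Delta_t\le C\|\eta\|_{L^2}^2+C\int_0^t\max_i|b_i(\mu_s')-b_i(\mu_s)-\zeta_s^i|\dd s
\le C\|\eta\|_{L^2}^2+C\int_0^t\Delta_s\dd s .
\]
Here the constants may depend on $r$ and $\kappa$. Gronwall's inequality gives $\Delta_T=O(\|\eta\|_{L^2}^2)$, and Taylor's formula for $f$ finishes the proof.
\end{proof}

The next lemma passes to measurable functions without using any continuity of the Bismut weight.

\begin{lemma}\label{lem:extend}
Let $(\lambda_\xi)_{\xi\in L^2}$ be probability measures on $\R^d$, and put $U_f(\xi)=\int f\dd\lambda_\xi$. Suppose that for every $f\in C_b^2$, $U_f$ is Fr\'echet differentiable and $\|DU_f(\xi)\|\le KU_{f^2}(\xi)^{1/2}$ for all $\xi$. Then both properties hold for every $f\in\mathscr B_b(\R^d)$.
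\end{lemma}

\begin{proof}
For $f\in C_b^2$, the function $U_{f^2}$ is Lipschitz with constant $K\|f\|_\infty^2$. Therefore
\[
|U_f(\xi+\eta)-U_f(\xi)|\le K\|\eta\|\big(U_{f^2}(\xi)+K\|f\|_\infty^2\|\eta\|\big)^{1/2}.
\]
This extends to $f\in\mathscr B_b$ by approximation in $L^2(\lambda_\xi+\lambda_{\xi+\eta})$ with the same uniform bound. Fix $f\in\mathscr B_b$ and $\xi$, and choose $f_j\in C_b^2$ tending to $f$ in $L^2(\lambda_\xi)$. The derivatives $DU_{f_j}(\xi)$ converge to some $L$ with $\|L\|\le KU_{f^2}(\xi)^{1/2}$. Applying the display to $f-f_j$, we get
\[
\limsup_{\eta\to0}\frac{|U_f(\xi+\eta)-U_f(\xi)-L\eta|}{\|\eta\|}\le2K\|f-f_j\|_{L^2(\lambda_\xi)}.
\]
The right-hand side tends to zero as $j\to\infty$.
\end{proof}

Write $B_t=\int_0^tK_H(t,s)\dd\widetilde W_s$ on $[0,T]$, with the usual Volterra kernel and a Wiener process $\widetilde W$. The operator $K_H^{-1}$ is a non-anticipative isometry from the Cameron--Martin space onto $L^2([0,T];\R^d)$; see \cite[Chapter 5]{Nua}. As in \cite{RW,CZ}, we choose the control
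\begin{equation}\label{eq:h}
h_t^\eta=\frac1{\kappa T}\int_0^t\sigma(X_s,r_s)^{-1}\big(G_s+s\zeta_s^{r_s}(X_s)\big)\dd s .
\end{equation}

\begin{theorem}[Bismut formula]\label{thm:bismut}
Let Assumption~\ref{ass:mv} hold. For every $f\in\mathscr B_b(\R^d)$, $P_T^rf$ is Lions differentiable, and
\begin{equation}\label{eq:bismut}
\E^1\big[D^L(P_T^rf)(\mu)(\xi)\eta\big]=\E^1\Big[f(X_T)\int_0^T\big\langle(K_H^{-1}h^\eta)(t),\dd\widetilde W_t\big\rangle\Big].
\end{equation}
Moreover,
\begin{equation}\label{eq:grad}
\|D^L(P_T^rf)(\mu)\|_{L^2(\mu)}\le C_R\,\frac{(1+N)^{H-\frac12}}{\kappa}\Big[(P_T^rf^2)(\mu)-(P_T^rf)(\mu)^2\Big]^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Put $M_i(t)=T^{-1}\sigma(X_t,i)^{-1}(G_t+t\zeta_t^i(X_t))$. By \eqref{eq:G} and Lemmas~\ref{lem:jac} and~\ref{lem:smooth}, $\|M_i\|_{V^p}$ has $L^2$ norm at most $C_R\|\eta\|_{L^2}$. Extended by zero, the derivative of the control is $\dot h^\eta=\kappa^{-1}\sum_iM_i\one_{\{r=i\}}\one_{[0,T]}$. Since $p\alpha<1$, Lemma~\ref{lem:mult}(i) and (ii) give
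\[
\|\dot h^\eta\|_\alpha\le C\kappa^{-1}(1+N)^\alpha\sum_i\|M_i\|_{V^p}.
\]
The Cameron--Martin norm is the supremum of $\int g\,\dd h^\eta$ over step functions $g$ on $[0,T]$ with $\|g\|_\cH\le1$. It is therefore at most $C\|\dot h^\eta\|_\alpha$. Since $h^\eta$ is adapted, the It\^o integral $\mathcal W^\eta$ in \eqref{eq:bismut} is well defined and centered, and
\begin{equation}\label{eq:weight}
\|\mathcal W^\eta\|_{L^2}\le C_R\kappa^{-1}(1+N)^\alpha\|\eta\|_{L^2}.
\end{equation}

The flow $(\mu_t)$ is deterministic. Conditionally on $\mathscr F_0^1$, the variable $X_T$ belongs to $\mathbb D^{1,2}$, and its derivative along a Cameron--Martin path $h$ is $\kappa J_T\int_0^TJ_t^{-1}\sigma(X_t,r_t)\dd h_t$; see \cite{NS,HN}. For $h=h^\eta$, \eqref{eq:var} shows that this equals
\[
J_T\int_0^T\frac{\dd}{\dd t}\Big(\frac tTJ_t^{-1}G_t\Big)\dd t=G_T .
\]
Lemma~\ref{lem:smooth} and Malliavin integration by parts now give \eqref{eq:bismut} for $f\in C_b^2$. By \eqref{eq:weight}, Lemma~\ref{lem:extend} applies. Both sides of \eqref{eq:bismut} are then continuous in $f$ for the norm of $L^2(\mu_T)$, so the formula holds for $f\in\mathscr B_b$. Subtracting the mean of $f$ and using \eqref{eq:weight} proves \eqref{eq:grad}.
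\end{proof}

\begin{corollary}\label{cor:rates}
Let Assumption~\ref{ass:mv} hold, let $\kappa=1$, and let $r$ be a Markov chain with any generator $Q$. Put $\lambda_Q=\max_i|q_{ii}|$ and $P_Tf=\E^0P_T^rf$. For $f\in\mathscr B_b(\R^d)$, $P_Tf$ is Lions differentiable and
\[
\|D^L(P_Tf)(\mu)\|_{L^2(\mu)}\le C(1+\lambda_Q)^{H-\frac12}\big[(P_Tf^2)(\mu)-(P_Tf)(\mu)^2\big]^{1/2},
\]
where $C$ is independent of $Q$ and $\mu$.
\end{corollary}

\begin{proof}
Since $L^2([0,T])$ embeds in $\cH$, one value of $R$ serves for all switching paths. By \eqref{eq:grad}, we may differentiate under $\E^0$. Now use the Cauchy--Schwarz inequality and $\E^0(1+N)^{2\alpha}\le(1+\lambda_QT)^{2\alpha}$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Stability of Lions derivatives under fast switching}

Let $r$ be an irreducible Markov chain on $\mathbb S$ with generator $Q$, invariant law $\pi$ and any initial state. Assume that $\sum_i\pi_i\sigma(\cdot,i)=0$. Consider the conditional McKean--Vlasov SDE
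\begin{equation}\label{eq:mvfast}
\dd X_t^\varepsilon=b(X_t^\varepsilon,\mu_t^\varepsilon,r_{t/\varepsilon})\dd t+\varepsilon^{\frac12-H}\sigma(X_t^\varepsilon,r_{t/\varepsilon})\dd B_t,\qquad
\mu_t^\varepsilon=\mathcal L(X_t^\varepsilon\mid r),
\end{equation}
and put $(P_T^\varepsilon f)(\mu)=\E^1f(X_T^\varepsilon)$. For the stationary chain, $F_t=\sigma(\cdot,r_t)$ has exponentially decaying correlations. By Remark~\ref{rem:condition}, $[F]_H<\infty$ and
\[
\Sigma=\frac{\Gamma(2H+1)}2\sum_{k=1}^d\sum_{i\in\mathbb S}\pi_i\,\sigma_k(\cdot,i)\otimes\big((-Q)^{1-2H}\sigma_k\big)(\cdot,i).
\]
With $W$ as in Theorem~\ref{thm:quenched}, let $(\bar P_Tf)(\mu)$ be the expectation of $f(\bar X_T)$ for the It\^o equation
\begin{equation}\label{eq:mvlimit}
\dd\bar X_t=\Big(\sum_i\pi_ib(\bar X_t,\bar\mu_t,i)+c_\Sigma(\bar X_t)\Big)\dd t+W(\bar X_t,\dd t),\qquad\bar\mu_t=\mathcal L(\bar X_t),\quad\bar\mu_0=\mu .
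\end{equation}
The proof of Lemma~\ref{lem:smooth} applies to \eqref{eq:mvlimit}, using the classical moment bounds for It\^o flows and replacing $\zeta^{r_s}_s$ by $\sum_i\pi_i\zeta_s^i$.

\begin{theorem}\label{thm:lions}
Let Assumption~\ref{ass:mv} and the centering condition hold. For almost every switching path, and for all $\mu\in\mathcal P_2(\R^d)$ and $f\in\mathscr B_b(\R^d)$,
\[
(P_T^\varepsilon f)(\mu)\to(\bar P_Tf)(\mu),\qquad
D^L(P_T^\varepsilon f)(\mu)\to D^L(\bar P_Tf)(\mu)\quad\text{in }L^2(\mu),
\]
as $\varepsilon\to0$. If $\sigma$ does not depend on $x$, both limits also hold for $\E^0P_T^\varepsilon f$.
\end{theorem}

\begin{proof}
The law of $r$ is absolutely continuous with respect to the stationary law, so the almost sure statements of Section~\ref{sec:hom} apply. Let $N_\varepsilon$ be the number of jumps of $r$ before time $T/\varepsilon$. Fix a path for which Theorem~\ref{thm:quenched}(i) holds, the quantities $\|\varphi^\varepsilon\|_\cH$ and $\varepsilon N_\varepsilon$ stay bounded as $\varepsilon\to0$, and $\theta_i^\varepsilon(t):=\one_{\{r_{t/\varepsilon}=i\}}$ tends weakly to $\pi_i$ in $L^2([0,T])$. Almost every path has these properties.

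Since $\kappa=\varepsilon^{-\alpha}$, the factor in \eqref{eq:grad} is $C_R(\varepsilon(1+N_\varepsilon))^\alpha$. For small $\varepsilon$ it is bounded by a constant $K$. The constants in Lemma~\ref{lem:jac} and \eqref{eq:stab} are also uniform in small $\varepsilon$.

\textit{Step 1: the conditional laws.}
Consider \eqref{eq:sde} with coefficient $\varphi^\varepsilon$ and drift $\sum_i\theta_i^\varepsilon(t)b_i(\bar\mu_t)$. The primitive of this drift converges in $\ell$-variation to that of $\sum_i\pi_ib_i(\bar\mu_t)$. By Theorem~\ref{thm:quenched}, (R1), (R2) and Lemma~\ref{lem:jac}, the solution started from $\xi$ converges to $\bar X$ for $W_2$ on path space. Comparing it with $X^\varepsilon$ through \eqref{eq:stab}, we get
\[
W_2(\mu_t^\varepsilon,\bar\mu_t)\le o(1)+C\int_0^tW_2(\mu_s^\varepsilon,\bar\mu_s)\dd s .
\]
Thus $\sup_tW_2(\mu_t^\varepsilon,\bar\mu_t)\to0$. Let $X^{\varepsilon,x}$ be the flow with drift $\sum_i\theta_i^\varepsilon(t)b_i(\mu_t^\varepsilon)$, and let $J^{\varepsilon,x}$ be its Jacobian. The same continuity argument now shows that $(X^{\varepsilon,x},J^{\varepsilon,x},(J^{\varepsilon,x})^{-1})$ converges in law, for each $x$, to its counterpart for \eqref{eq:mvlimit}.

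\textit{Step 2: smooth terminal functions.}
Let $f\in C_b^2$. Add an index $0\notin\mathbb S$, and use the scalar function $b_0(\mu)=\int f\dd\mu$ to define $\zeta^0$ by \eqref{eq:var}. For $\eta=\phi(\xi)$ with $\phi\in L^2(\mu)$, write $\zeta_t^i=\Lambda_\varepsilon^i(t)\phi$. Then $\Lambda_\varepsilon^0(T)$ is the Lions derivative, and
\[
\Lambda_\varepsilon^i(t)=a_\varepsilon^i(t)+\sum_{j\in\mathbb S}\int_0^t\theta_j^\varepsilon(s)\,k_\varepsilon^i(t,s)\Lambda_\varepsilon^j(s)\dd s,
\]
where
\begin{align*}
a_\varepsilon^i(t)\phi&=\int\E^1\big[D^Lb_i(\mu_t^\varepsilon)(X_t^{\varepsilon,x})J_t^{\varepsilon,x}\big]\phi(x)\,\mu(\dd x),\\
k_\varepsilon^i(t,s)v&=\int\E^1\big[D^Lb_i(\mu_t^\varepsilon)(X_t^{\varepsilon,x})J_t^{\varepsilon,x}(J_s^{\varepsilon,x})^{-1}v(X_s^{\varepsilon,x})\big]\mu(\dd x).
\end{align*}
The objects $\bar\Lambda,\bar a,\bar k$ for \eqref{eq:mvlimit} satisfy the same equation with $\pi_j$ in place of $\theta_j^\varepsilon$.

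Evaluation at $x$ is bounded and Lipschitz as a map into $L(\cV;\R^d)$. By Step~1, Skorokhod's representation, Lemma~\ref{lem:jac} and dominated convergence in $x$, we have $a_\varepsilon\to\bar a$ and $k_\varepsilon\to\bar k$ in operator norm, uniformly in time. Since $\bar k$ and $\bar\Lambda$ are norm continuous,
\[
\sup_t\Big\|\int_0^t(\theta_j^\varepsilon(s)-\pi_j)\,\bar k^i(t,s)\bar\Lambda^j(s)\dd s\Big\|\longrightarrow0 .
\]
Gronwall's inequality gives $\Lambda_\varepsilon\to\bar\Lambda$ in operator norm. This proves the convergence of the derivatives for $f\in C_b^2$. It also gives $\|D^L(\bar P_Tf)(\mu)\|_{L^2(\mu)}\le K(\bar P_Tf^2)(\mu)^{1/2}$ for all $\mu$. By Lemma~\ref{lem:extend}, differentiability and this bound extend to $f\in\mathscr B_b$.

\textit{Step 3: uniform absolute continuity.}
The proof of Theorem~\ref{thm:bismut}, with the drift frozen and $\zeta=0$, shows that $x\mapsto\mathcal L(X_T^{\varepsilon,x})$ is Lipschitz in total variation, uniformly in small $\varepsilon$. Let $D$ be a Borel set. We average over starting points $x'$ in a ball of radius $\varrho$ around $x$. On the set where $|\det J_T^{\varepsilon,x'}|\ge1/L$, we change variables under the diffeomorphism $x'\mapsto X_T^{\varepsilon,x'}$. Lemma~\ref{lem:jac} controls the probability of the complement. We obtain
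\[
\PP^1(X_T^{\varepsilon,x}\in D)\le C\varrho+CL\varrho^{-d}\operatorname{Leb}(D)+C/L
\]
for all $\varrho,L>0$, uniformly in $x$ and small $\varepsilon$. Thus the laws $\mu_T^\varepsilon$ are uniformly absolutely continuous. They are tight, so their densities are relatively weakly compact in $L^1$ by the Dunford--Pettis theorem. With Step~1, this gives $(P_T^\varepsilon f)(\mu)\to(\bar P_Tf)(\mu)$ for all $f\in\mathscr B_b$.

\textit{Step 4: measurable terminal functions.}
Let $f\in\mathscr B_b$ and $g\in C_b^2$. Apply Step~2 to $g$, the gradient bounds to $f-g$, and Step~3 to $(f-g)^2$. This yields
\[
\limsup_{\varepsilon\to0}\|D^L(P_T^\varepsilon f)(\mu)-D^L(\bar P_Tf)(\mu)\|_{L^2(\mu)}\le2K\|f-g\|_{L^2(\bar\mu_T)}.
\]
The right-hand side can be made arbitrarily small.

\textit{Step 5: averaging over the environment.}
Suppose that $\sigma$ does not depend on $x$. Then $J$ and $J^{-1}$ have deterministic bounds in total variation. Hence $\|\zeta^i\|_\infty\le C\|\eta\|_{L^2}$ and $\|G\|_{V^p}\le C(|\eta|+\|\eta\|_{L^2})$. By \eqref{eq:bdg}, the $p$-variation of $X^\varepsilon$ has $L^2$ norm at most $C(1+\|\varphi^\varepsilon\|_\cH)$. The proofs of Lemma~\ref{lem:smooth} and Theorem~\ref{thm:bismut} therefore give \eqref{eq:grad} with the factor
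\[
K_\varepsilon=C(1+\|\varphi^\varepsilon\|_\cH)(\varepsilon(1+N_\varepsilon))^\alpha .
\]
Exponential mixing of the chain gives
\[
\E^0\|\varphi^\varepsilon\|_\cH^2\le C\varepsilon\iint_{[0,T/\varepsilon]^2}|t-s|^{2H-2}e^{-c|t-s|}\dd s\dd t\le C .
\]
For $\varepsilon\le1$, all moments of $\varepsilon N_\varepsilon$ are bounded, by comparison with a Poisson variable. Thus $K_\varepsilon$ is bounded in $L^{3/2}(\PP^0)$. We may differentiate under $\E^0$ and pass to the limit by uniform integrability.
\end{proof}

\subsection{The two-state model}

Let $d=1$ and let $r$ switch between $-1$ and $1$ at rate $\lambda>0$. For $a,\beta\in\R$, consider the model of \cite[Section 5.3]{CZ} in the scaling \eqref{eq:mvfast}:
\[
\dd X_t^\varepsilon=\big(a\tanh X_t^\varepsilon+\beta\,\E^1X_t^\varepsilon\big)\dd t+\varepsilon^{\frac12-H}r_{t/\varepsilon}\dd B_t .
\]
The conditional mean is bounded by $(|\E^1\xi|+|a|T)e^{|\beta|T}$. For initial laws near a given one, we can therefore truncate the mean smoothly without changing the solution. Assumption~\ref{ass:mv} then holds with $\cV=\operatorname{span}\{1,\tanh\}$. The function $i\mapsto i$ is an eigenfunction of $-Q$ with eigenvalue $2\lambda$, so the limit equation is
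\[
\dd\bar X_t=\big(a\tanh\bar X_t+\beta\,\E\bar X_t\big)\dd t+\sqrt{\Gamma(2H+1)}\,(2\lambda)^{\frac12-H}\dd W_t,
\]
with a standard Brownian motion $W$. By Theorem~\ref{thm:lions}, the Lions derivative of the probability of every terminal event converges to that of this equation, both conditionally and after averaging over $r$. In the limit, the rate dependence observed in \cite{CZ} enters only through the factor $(2\lambda)^{1/2-H}$, which is constant exactly at $H=1/2$.

This model also shows that the exponent in Corollary~\ref{cor:rates} is optimal. Take $\varepsilon=1$, $a=\beta=0$, $\mu=\delta_0$ and $f=\one_{(0,\infty)}$. Given $r$, the variable $X_T$ is centered Gaussian with a variance $V$ satisfying
\[
\E^0V=H(2H-1)\iint_{[0,T]^2}e^{-2\lambda|t-s|}|t-s|^{2H-2}\dd s\dd t\le T\,\Gamma(2H+1)(2\lambda)^{1-2H}.
\]
By Jensen's inequality, $D^L(P_Tf)(\delta_0)(0)=\E^0(2\pi V)^{-1/2}\ge c\lambda^{H-1/2}$.

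\appendix
\section*{Appendix}

\section{The expected second level}\label{app:trace}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Put $g=\frac12\rho*\rho*|\cdot|^{2H}$. For $\delta=1$, each component of $\dot B^\delta$ has covariance function $g''$. Hence $\cT_\delta$ is given by the formula defining $\cT$, with $\fm$ replaced by
\[
\fm_\delta(w)=\delta^{2H-1}\fm_1(\delta w),\qquad \fm_1(w)=\int_0^\infty g''(u)e^{\ii wu}\dd u,
\]
where the last integral is a Fourier transform in the sense of distributions. The function $\fm$ is the same transform of the distribution $(Hu_+^{2H-1})'$.

Since $g'(0)=0$, we have $\one_{\{u>0\}}g''=(\one_{\{u>0\}}g')'$. Since $\rho$ is even, $g'(u)-Hu^{2H-1}=O(u^{2H-3})$ at infinity, so this difference is integrable on $(0,\infty)$. Therefore $|\fm_1(w)-\fm(w)|\le C|w|$. Also $g'''$ is integrable, and integration by parts gives $|\fm_1(w)|\le C/|w|$.

Using the first bound for $|w|\le1$ and the second for $|w|>1$, we find $|\fm_\delta(w)|\le C|w|^{1-2H}$. The first bound also gives $|\fm_\delta(w)-\fm(w)|\le C\delta^{2H}|w|$. The lemma follows from the Cauchy--Schwarz inequality and dominated convergence.
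\end{proof}

\section{Ergodic estimates}\label{app:erg}

\begin{proof}[Proof of Lemma \ref{lem:erg}]
(i) We may assume that the right-hand side is finite. First let $s>0$. The process
\[
g_t=\int_\R|F_{t+u}-F_t|^2|u|^{-1-2s}\dd u
\]
is stationary and ergodic, with mean $C_s\int|w|^{2s}\tr\nu(\dd w)$. Choose $\chi\in C_c^\infty((-1,2))$ equal to one on $[0,1]$, and put $\chi_n=\chi(\cdot/n)$. Then
\[
\int_\R|\chi_n(t)-\chi_n(t')|^2|t-t'|^{-1-2s}\dd t'\le Cn^{-2s}(1+|t|/n)^{-1-2s}.
\]
By Lemma~\ref{lem:mult}(i) and the double integral form of the norm,
\[
\|F\one_{[0,n]}\|_s^2\le C\|\chi_nF\|_s^2\le C\int_{-n}^{2n}g_t\dd t+Cn^{-2s}\int_\R\frac{|F_t|^2\dd t}{(1+|t|/n)^{1+2s}}.
\]
By Birkhoff's theorem and a dyadic decomposition, the last term is $O(n^{1-2s})$. Birkhoff's theorem for $g$ gives the claim.

Now let $s=-a<0$. By the spectral theorem, applying the multiplier $|w|^{-a}$ to $F$ defines a stationary ergodic process $\psi$ with $\E^0|\psi_0|^2=\int|w|^{-2a}\tr\nu(\dd w)$. Let $|D|^a$ be the Fourier multiplier $|w|^a$. For $h\in C_c^\infty(\R;\cV^m)$,
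\[
\int\langle F_t,h_t\rangle\dd t=\int\langle\psi_t,(|D|^ah)_t\rangle\dd t\quad\text{almost surely}.
\]
Both sides are pathwise continuous in the test function, because $(|D|^ah)_t=O(|t|^{-1-a})$. By separability, the identity holds simultaneously for all $h$.

By duality, Lemma~\ref{lem:mult}(i) and mollification, $\|F\one_{[0,n]}\|_{-a}$ is at most a constant times the supremum of this expression over $h$ supported in $[-2n,2n]$ with $\|h\|_a\le1$. For such $h$, the function $|D|^ah$ has $L^2$ norm at most one. The Sobolev inequality gives $\|h\|_{L^1}\le Cn^{1/2+a}$, so $|(|D|^ah)_t|\le Cn^{1/2+a}|t|^{-1-a}$ for $|t|>3n$. Splitting the integral at $|t|=3n$, we obtain
\[
\|F\one_{[0,n]}\|_{-a}\le C\sqrt n\,\sup_{L\ge n}\Big(\frac1L\int_{-L}^L|\psi_t|^2\dd t\Big)^{1/2}.
\]
Birkhoff's theorem completes the proof of (i).

(ii) Put $\vartheta(y)=\int_{|u|\ge y}|k(u)|\dd u$ and $g=|k|*|F|^2$. The process $g$ is stationary, ergodic and integrable. By the Cauchy--Schwarz inequality, the squared difference at time $t$ is at most $\vartheta(\operatorname{dist}(t,\partial(nI)))g_t$. It therefore suffices to show that $\int\vartheta(|t-cn|)g_t\dd t=o(n)$ for every $c\in\R$.

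Fix $\delta>0$. By Birkhoff's theorem, the region $|t-cn|\le\delta n$ contributes at most $C\delta n+o(n)$. Outside this region, $\vartheta(|t-cn|)\le C_{c,\delta}(1+|t|)^{-2}$ for $n\ge1$, so the contribution is bounded. Letting $\delta\to0$ proves (ii).
\end{proof}

\end{document}
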